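\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Theta series with odd characteristics and the Schottky form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F46, 11H56, 14H42.}

\begin{document}

\begin{abstract}
An odd unimodular lattice of rank divisible by $8$ has a Siegel theta series for every odd characteristic.
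Their sum, the odd trace, measures the difference between the two even neighbors of the lattice.
Salvati Manni expected these series to be linearly independent whenever their sum is non-zero, and asked whether they all vanish whenever their sum does.
We prove that the first statement fails in every rank $m\geq16$, and that the second holds if and only if $m\leq24$.
In particular, we show that all $120$ odd theta series of degree $4$ of the lattice $(D_8\oplus D_8)^+$ are the same multiple of the Schottky form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Siegel theta series are the basic tool for telling positive definite lattices apart.
The classical example is given by the two even unimodular lattices $E_8\oplus E_8$ and $D_{16}^+$ of rank $16$.
Igusa~\cite{Igu67} and Kneser~\cite{Kne67} proved that their theta series agree up to degree $3$.
In degree $4$ the difference
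\[
J=\theta^{(4)}_{E_8\oplus E_8}-\theta^{(4)}_{D_{16}^+}
\]
is, up to a constant, the \emph{Schottky form}, which cuts out the closure of the locus of Jacobians; see~\cite{Igu81a,Igu81b}.

These two lattices are the even neighbors of an odd unimodular lattice.
The theta series of an odd lattice is not modular for the full symplectic group.
It belongs to a family of series indexed by half-integral characteristics, in the same way as the classical theta constants.
Unlike for theta constants, the series with \emph{odd} characteristic need not vanish.
Salvati Manni~\cite{SM26} showed that their sum is proportional to the difference of the theta series of the two even neighbors, and raised two questions on how far the sum controls its summands.
In this article we answer both questions, in every rank divisible by $8$.

\subsection{The odd trace}

Throughout, $L$ is an odd positive definite unimodular lattice of rank $m\equiv0\bmod 8$, and $L_1,L_2$ are its even neighbors.
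In degree $g$ there are
\[
N_g=2^{g-1}(2^g-1)
\]
odd characteristics $\kappa$.
We call the associated series $\theta_L[\kappa]$ the \emph{odd theta series} of $L$; see Definition~\ref{def:theta}.
They are Siegel modular forms of weight $m/2$ and level $2$.
By~\cite[Section~4.1]{SM26} their sum, the \emph{odd trace}, is
\begin{equation}\label{eq:trace}
\sum_{\kappa\text{ odd}}\theta_L[\kappa]=2^{g-1}\Delta_g(L),
\qquad\text{where }\Delta_g(L)=\theta^{(g)}_{L_1}-\theta^{(g)}_{L_2}.
\end{equation}

Let $d_g(L)$ be the dimension of the span of the odd theta series of degree $g$.
It is proved in~\cite[Proposition~6.2 and Corollary~6.3]{SM26} that $d_g(L)\in\{0,1,N_g-1,N_g\}$, and that
\begin{equation}\label{eq:shift}
\Delta_g(L)\neq0\quad\Longrightarrow\quad d_{g+1}(L)=N_{g+1}.
\end{equation}
The questions left open in~\cite[Section~8.5]{SM26} concern the following statements.
\begin{itemize}
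\item[(A)] If $\Delta_g(L)\neq0$, then the odd theta series of degree $g$ are linearly independent.
\item[(B)] If $\Delta_g(L)=0$, then every odd theta series of degree $g$ vanishes.
\end{itemize}
Statement (A) says that the shift of degree in~\eqref{eq:shift} is unnecessary, and is expected in~\cite{SM26} to be true.
Statement (B) is verified there in rank $16$.
In rank $24$ the case of degree $3$ is left open for four pairs of Niemeier lattices.

\subsection{The main results}

\begin{thm}\label{thm:main}
Let $m$ be a positive multiple of $8$.
\begin{enumerate}
\item Statement \textup{(A)} holds for all $L$ of rank $m$ and all $g$ if and only if $m=8$.
\item Statement \textup{(B)} holds for all $L$ of rank $m$ and all $g$ if and only if $m\leq24$.
\end{enumerate}
\end{thm}

In particular, the two intermediate values $1$ and $N_g-1$ of $d_g(L)$ both occur with $g\geq2$.
We deduce Theorem~\ref{thm:main} from more precise results.
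The first one gives the smallest counterexample to (A).

\begin{thm}\label{thm:schottky}
Let $L=(D_8\oplus D_8)^+$ be the odd unimodular lattice of rank $16$ without vectors of norm $1$, with neighbors $L_1=E_8\oplus E_8$ and $L_2=D_{16}^+$.
Then
\[
\theta_L[\kappa]=\tfrac1{15}J
\]
for each of the $120$ odd characteristics $\kappa$ of degree $4$.
\end{thm}

Hence the linear independence stated for this lattice in~\cite[Section~8.3]{SM26} holds only for $g\geq5$.

In larger rank, (A) fails already in degree $2$.
We write $E_6$ for the Siegel Eisenstein series of degree $2$ and weight $6$ with constant term $1$.
We normalize Igusa's cusp form $\chi_{10}$ to have Fourier coefficient $1$ at the Gram matrix of $A_2$.

\begin{thm}\label{thm:degtwo}
If $m\leq48$ and $\Delta_1(L)=0$, then the six odd theta series of degree $2$ are equal.
They vanish if $m\leq24$.
There is a lattice of rank $32$ for which they all equal $2^{10}E_6\chi_{10}$.
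\end{thm}

The positive part of Theorem~\ref{thm:main}~(2) rests on the following result, which covers the cases left open in~\cite{SM26}.

\begin{thm}\label{thm:rank24}
If $m\leq24$ and the even neighbors of $L$ have the same number of roots, then all odd theta series of $L$ of degree at most $3$ vanish.
\end{thm}

The negative part follows from an example whose odd trace vanishes in all degrees at once.

\begin{thm}\label{thm:chiral}
There is an odd unimodular lattice $L$ of rank $32$ whose even neighbors are isometric, but are not exchanged by any automorphism of $L$.
It satisfies $\Delta_g(L)=0$ for every $g$, and $d_g(L)=N_g-1$ for every $g\geq32$.
\end{thm}

We briefly describe the proofs.
The product of all odd theta series is a modular form of level one.
If the odd series vanish in degree $g-1$, then this product is a cusp form in degree $g$, and its vanishing order can be compared with the slope bounds of Harris and Morrison~\cite{HM90}.
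Slope bounds were applied to theta series of even lattices by Salvati Manni in~\cite{SM00}.
This comparison is enough for Theorem~\ref{thm:schottky}.

For Theorem~\ref{thm:rank24} one more order of vanishing is needed.
We assemble sixteen Fourier--Jacobi coefficients into a single theta function of order $8$ on an abelian surface.
Its multiplicities at the $2$-torsion points turn out to be incompatible with the Kummer configuration.

Theorem~\ref{thm:degtwo} is proved by restricting to the diagonal and dividing by $\chi_{10}$.
The lattice of Theorem~\ref{thm:chiral} is built from the Niemeier lattice with root system $4A_6$, whose automorphisms induce only even permutations of the four components.

\subsection{Limitations on the degree}

Theorem~\ref{thm:main} determines the ranks in which (A) and (B) fail, but not all the pairs $(m,g)$ for which they do.
Our counterexamples to (A) have degree $2$ or $4$.
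For the lattice of Theorem~\ref{thm:chiral} we show only that the first degree with non-zero odd theta series lies between $3$ and $32$.
By Theorem~\ref{thm:degtwo}, a counterexample to (B) in degree $2$ would need rank at least $56$.

\section{Theta series with characteristics}

This section fixes the notation and recalls the transformation law of the odd theta series.
We then characterize the lattices for which these series vanish in all degrees.

\subsection{Even neighbors}

We write $M'$ for the dual of a lattice $M$.
The norm of a vector $x$ is $(x,x)$, and a root is a vector of norm $2$.
We put $e(z)=\exp(2\pi iz)$ and $k=m/2$.

Let $L_0\subset L$ be the sublattice of vectors of even norm.
Then $L_0'/L_0\cong(\ZZ/2\ZZ)^2$.
The three intermediate lattices are $L$ and two even unimodular lattices $L_1,L_2$, the \emph{even neighbors} of $L$.
Conversely, two even unimodular lattices whose intersection has index $2$ in both are the even neighbors of an odd unimodular lattice; see~\cite[Sections~2 and~9]{SM26}.

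We set $S_i=L_i\setminus L_0$, and choose a characteristic vector $w$ of $L$ with $w/2\in S_1$.
Then $L+w/2=S_1\cup S_2$, and all vectors in this coset have positive even norm.
The character
\[
\chi\colon L_0'\longrightarrow\{\pm1\},\qquad x\longmapsto e\big((w,x)/2\big)
\]
has kernel $L_1$.
Since $L_1$ and $L_2$ are self-dual, we have
\begin{equation}\label{eq:pairing}
e\big((x,y)\big)=
\begin{cases}
\chi(y),&\text{if }x\in S_1,\\
(-1)^a\chi(y),&\text{if }x\in S_2,
\end{cases}
\qquad\text{for all $a\in\ZZ$ and $y\in L+aw/2$.}
\end{equation}

\subsection{The odd theta series}

A \emph{characteristic} of degree $g$ is a pair $\kappa=(\varepsilon,\delta)\in\FF_2^g\times\FF_2^g$.
It is even or odd according to the parity of $\varepsilon^t\delta$.
For a tuple $x=(x_1,\dots,x_g)$ of vectors, $(x,x)$ denotes its Gram matrix.

\begin{defi}\label{def:theta}
The \emph{theta series of $L$ with characteristic $\kappa$} is
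\[
\theta_L[\kappa](\tau)=\sum_{x_j\in L+\varepsilon_jw/2}\ \prod_{j=1}^g\chi(x_j)^{\delta_j}\cdot e\big(\tfrac12\tr((x,x)\tau)\big),\qquad\tau\in\HH_g.
\]
\end{defi}

Let $\Gamma_g=\Sp_{2g}(\ZZ)$, and let $\Gamma_g(2)$ be its principal congruence subgroup of level $2$.
We use the following facts from~\cite[Sections~3 and~6]{SM26}.
The group $\Gamma_g/\Gamma_g(2)$ acts on characteristics by the usual affine action, and
\begin{equation}\label{eq:transf}
\theta_L[\kappa]\,|_k\,\gamma=\theta_L[\gamma^{-1}\kappa]\qquad\text{for all }\gamma\in\Gamma_g.
\end{equation}
The action on odd characteristics is transitive.
For $g\geq2$ the resulting permutation representation is the sum of the trivial representation and an irreducible one of dimension $N_g-1$.

Together with~\eqref{eq:trace}, this has three consequences.
\begin{itemize}
\item In a given degree, the odd theta series are either all zero or all non-zero.
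\item If they are all equal, then each of them is $\Delta_g(L)/(2^g-1)$.
\item If they are non-zero and $\Delta_g(L)=0$, then $d_g(L)=N_g-1$.
\end{itemize}

We also note that $\theta_{L\oplus E_8}[\kappa]=\theta_L[\kappa]\,\theta^{(g)}_{E_8}$.
Therefore
\begin{equation}\label{eq:stab}
d_g(L\oplus E_8)=d_g(L)\qquad\text{and}\qquad\Delta_g(L\oplus E_8)=\Delta_g(L)\,\theta^{(g)}_{E_8}.
\end{equation}

\subsection{Automorphisms exchanging the neighbors}

The first assertion of the next lemma is contained in~\cite[Section~3]{SM26}.
The second is its converse.

\begin{lemma}\label{lem:swap}
If an automorphism of $L$ exchanges $L_1$ and $L_2$, then $d_g(L)=0$ for all $g$.
This is the case if $L$ has a vector of norm $1$.
If there is no such automorphism, then $d_g(L)\neq0$ for all $g\geq m$.
\end{lemma}

\begin{proof}
An automorphism exchanging the neighbors preserves $\chi$ on $L$ and changes its sign on $L+w/2$.
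Substituting it in Definition~\ref{def:theta} gives $\theta_L[\kappa]=(-1)^{\varepsilon^t\delta}\theta_L[\kappa]$.
The reflection in a vector $u$ of norm $1$ moves $w/2$ by an odd multiple of $u$, so it exchanges $S_1$ and $S_2$.

Suppose now that no automorphism exchanges the neighbors.
Since $L$ has index $2$ in $L_0'$, there is a basis $x_1,\dots,x_m$ of $L_0'$ with $x_1\in S_1\cup S_2$ and $x_2,\dots,x_m\in L$.
Put $x_j=0$ for $m<j\leq g$, and let $\varepsilon=\delta=(1,0,\dots,0)^t$.

Let $y$ be a tuple that contributes to the Fourier coefficient of $\theta_L[\kappa]$ at the Gram matrix $(x,x)$.
Comparing determinants, we see that $x_j\mapsto y_j$ defines an automorphism of $L_0'$.
It preserves $L_0$.
It also preserves $L$, because $L\setminus L_0$ is the only coset of $L_0$ in $L_0'$ with odd norms.
By assumption it then preserves $S_1$ and $S_2$, so that $\chi(y_1)=\chi(x_1)$.
All contributions therefore have the same sign, and the coefficient is non-zero.
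\end{proof}

\section{Vanishing orders and the Schottky form}

Here we give a vanishing criterion in degree at most $4$, and use it to prove Theorem~\ref{thm:schottky}.

\subsection{Fourier--Jacobi expansions}

We write $\tau=\big(\begin{smallmatrix}\tau_1&z^t\\z&\tau'\end{smallmatrix}\big)$ with $\tau'\in\HH_{g-1}$, and $q^n=e(n\tau_1)$.
A modular form $f$ for $\Gamma_g(2)$ has an expansion $\sum_nf_n(\tau',z)q^n$ indexed by $n\in\frac12\ZZ_{\geq0}$.
Let $\ord f$ be the least $n$ with $f_n\neq0$, and put $\ord0=\infty$.
The order is additive in products.

Let $\kappa'=(\varepsilon',\delta')$ be obtained from $\kappa$ by deleting $\varepsilon_1$ and $\delta_1$.
Then
\begin{equation}\label{eq:FJ}
\theta_L[\kappa](\tau)=\sum_{x\in L+\varepsilon_1w/2}\chi(x)^{\delta_1}\,\vartheta_x[\kappa'](\tau',z)\,q^{(x,x)/2},
\end{equation}
where
\[
\vartheta_x[\kappa'](\tau',z)=\sum_{y_j\in L+\varepsilon'_jw/2}\ \prod_{j}\chi(y_j)^{\delta'_j}\cdot e\Big(\tfrac12\tr((y,y)\tau')+\sum_j(x,y_j)z_j\Big).
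\]

\begin{lemma}\label{lem:orderone}
Assume that $L$ has no vectors of norm $1$, and that either $g=1$ or $d_{g-1}(L)=0$.
Then $\ord\theta_L[\kappa]\geq1$ for every odd $\kappa$ of degree $g$.
\end{lemma}

\begin{proof}
The only possible term of~\eqref{eq:FJ} with exponent less than $1$ comes from $x=0$.
It occurs only if $\varepsilon_1=0$.
In that case $\kappa'$ is odd, and the term is $\theta_L[\kappa']=0$.
\end{proof}

\subsection{Slopes}

Let $\mathcal J_g\subset\HH_g$ be the set of period matrices of smooth curves of genus $g$.
It is $\Gamma_g$-invariant, and it is the image of the connected Teichm\"uller space under a holomorphic map.
It is dense for $g\leq3$.
We put
\[
\mu_1=12,\qquad\mu_2=10,\qquad\mu_3=9,\qquad\mu_4=17/2.
\]
The following bound is well known; see~\cite{HM90}.
We recall the short argument.

\begin{lemma}\label{lem:slope}
Let $g\leq4$, and let $F$ be a modular form of weight $\ell$ for $\Gamma_g$.
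If $\ord F>\ell/\mu_g$, then $F$ vanishes on $\mathcal J_g$.
\end{lemma}

\begin{proof}
A general curve of genus $1$ or $3$ is a member of a general pencil of plane cubics or quartics.
A general curve of genus $2$ or $4$ is a member of a general pencil of curves of type $(2,3)$ or $(3,3)$ on $\mathbb P^1\times\mathbb P^1$.
In each case the Hodge bundle has degree $g$ on the pencil.
There are $g\mu_g$ singular fibers, namely $12$, $20$, $27$ and $34$, each irreducible with one node.

At a singular fiber, $q$ is a local parameter of the pencil.
Hence $F$ induces a section of a line bundle of degree $g\ell$ with at least $g\mu_g\ord F>g\ell$ zeros.
This section is zero.
\end{proof}

\begin{prop}\label{prop:norm}
Let $g\leq4$.
If $\sum_{\kappa\textup{ odd}}\ord\theta_L[\kappa]>N_gk/\mu_g$, then every odd theta series of degree $g$ vanishes on $\mathcal J_g$.
In particular, $d_g(L)=0$ if $g\leq3$.
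\end{prop}

\begin{proof}
By~\eqref{eq:transf}, the product of the odd theta series is a modular form of weight $N_gk$ for $\Gamma_g$.
It vanishes on $\mathcal J_g$ by Lemma~\ref{lem:slope}.
Since Teichm\"uller space is connected, one of the factors vanishes on $\mathcal J_g$.
By~\eqref{eq:transf} and transitivity, all of them do.
\end{proof}

\subsection{The lattice of rank 16}

The lattice $(D_8\oplus D_8)^+$ and its neighbors are described in~\cite[Chapter~16]{CS99} and~\cite[Section~8.3]{SM26}.
We use Igusa's theorem that the divisor of $J$ on $\HH_4$ is the closure of $\mathcal J_4$, with multiplicity one; see~\cite{Igu81a,Igu81b} and~\cite{Fre83}.

\begin{proof}[Proof of Theorem~\ref{thm:schottky}]
We have $k=8<\mu_g$ for all $g\leq4$.
Applying Lemma~\ref{lem:orderone} and Proposition~\ref{prop:norm} successively for $g=1,2,3$, we obtain $d_3(L)=0$.
A further application shows that each odd theta series of degree $4$ vanishes on $\mathcal J_4$.

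By Igusa's theorem, $\theta_L[\kappa]/J$ is holomorphic on $\HH_4$.
It is invariant under $\Gamma_4(2)$, hence constant by the Koecher principle.
Since $J$ has level one, \eqref{eq:transf} shows that the constant does not depend on $\kappa$.
Thus $\theta_L[\kappa]=\Delta_4(L)/15=J/15$.
\end{proof}

\begin{rem}
The identity can be tested on the Fourier coefficient at the Gram matrix of $D_4$.
View $\varepsilon$ as a non-zero homomorphism $D_4\to\FF_2$.
The coefficient of $\theta_L[\kappa]$ is $n_1-n_2$, where $n_i$ counts the embeddings $D_4\to L_i$ whose reduction modulo $L_0$ is $\varepsilon$.

The roots in $\ker\varepsilon$ form a system $4A_1$ for three choices of $\varepsilon$, and a system $A_3$ for the other twelve.
The numbers of subsystems $D_4$ that meet $L_0$ in $4A_1$ and in $A_3$ are $1680$ and $4480$ for $L_1$, and $784$ and $896$ for $L_2$.
Since $|\OO(D_4)|=1152$, the two cases give
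\[
\frac{1152\,(1680-784)}{3}=344064\qquad\text{and}\qquad\frac{1152\,(4480-896)}{12}=344064.
\]
\end{rem}

\section{The case of degree 2}

This section contains the proof of Theorem~\ref{thm:degtwo}.
We identify $\Gamma_2/\Gamma_2(2)$ with the symmetric group $\mathfrak S_6$ through its action on the six odd characteristics, and label its irreducible representations by partitions.

\subsection{Modular forms of level 2}

The next lemma is a special case of results of Igusa~\cite{Igu64}.

\begin{lemma}\label{lem:igusa}
If $d\leq5$ or $d=7$, then the representation $[5,1]$ does not occur in $M_{2d}(\Gamma_2(2))$.
\end{lemma}

\begin{proof}
The ring of modular forms of even weight for $\Gamma_2(2)$ is generated in weight $2$, and $M_2(\Gamma_2(2))\cong[2,2,2]$; see~\cite{Igu64} and~\cite{CGG15}.
An outer automorphism of $\mathfrak S_6$ exchanges $[5,1]$ and $[2,2,2]$.
The multiplicity in question is therefore at most that of $[2,2,2]$ in $\Sym^d[5,1]$.
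By the hook formula for graded multiplicities, the latter is the coefficient of $t^d$ in
\[
\frac{t^6}{(1-t^2)^2(1-t^3)^2(1-t^4)}=t^6+2t^8+\cdots.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:degtwo}
If $m\leq48$ and $\Delta_1(L)=0$, then there is an $f\in M_{k-10}(\Gamma_2)$ such that $\theta_L[\kappa]=f\chi_{10}$ for all odd $\kappa$ of degree $2$.
\end{prop}

\begin{proof}
The only odd theta series of degree $1$ is $\Delta_1(L)=0$.
On the diagonal $z=0$, an odd series of degree $2$ is a product of two series of degree $1$, one of which is odd.
Hence it vanishes there.
The substitution $x_1\mapsto-x_1$ shows that it is even in $z$, so it vanishes to order at least $2$.
By~\eqref{eq:transf}, the same holds along every $\Gamma_2$-translate of the diagonal.

The divisor of $\chi_{10}$ is twice the sum of these translates~\cite{Igu64}.
Hence the quotients $f_\kappa=\theta_L[\kappa]/\chi_{10}$ lie in $M_{k-10}(\Gamma_2(2))$.
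They are permuted by $\mathfrak S_6$, so their differences span a quotient of $[5,1]$.
The weight $k-10$ is negative or lies in $\{2,6,10,14\}$.
By Lemma~\ref{lem:igusa} the $f_\kappa$ are all equal, and thus of level one.
\end{proof}

\subsection{An example of rank 32}

\begin{proof}[Proof of Theorem~\ref{thm:degtwo}]
The first assertion is Proposition~\ref{prop:degtwo}.
The second follows since $M_{k-10}(\Gamma_2)=0$ for $k\in\{4,8,12\}$.

For the example, let $N$ be the Niemeier lattice with root system $6D_4$.
Its glue code is the hexacode, whose non-zero words have weight at least $4$; see~\cite[Chapters~16 and~18]{CS99}.
We realize $E_8$ as $D_8^+$ with respect to an orthonormal basis $u_1,\dots,u_8$.
We realize the first component $D_4$ of $N$ in the usual way with respect to an orthonormal basis $v_1,\dots,v_4$.
Put
\[
L_1=E_8\oplus N,\qquad y=u_1+v_1,\qquad L_0=\{x\in L_1:(x,y)\in\ZZ\},\qquad L_2=L_0+\ZZ y.
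\]
Since $2y\in L_1$, $y\notin L_1$ and $(y,y)=2$, the lattices $L_1$ and $L_2$ are the even neighbors of an odd unimodular lattice $L$ of rank $32$.

The roots in $S_1$ are the $128$ roots of $E_8$ outside $D_8$.
The roots in $S_2$ are the vectors of norm $2$ in $y+L_1$, because the vectors of this coset outside $S_2$ have odd norm.
The coset $u_1+E_8$ has minimal norm $1$, attained exactly at the vectors $\pm u_i$.
By the weight bound for the hexacode, $v_1+N$ has minimal norm $1$, attained exactly at the vectors $\pm v_j$.
So the roots in $S_2$ are the $128$ vectors $\pm u_i\pm v_j$.

It follows that $L_1$ and $L_2$ have root systems $E_8+6D_4$ and $D_{12}+5D_4$.
Both have $384$ roots.
Since $\dim M_{16}(\Gamma_1)=2$, we get $\Delta_1(L)=0$.
By Proposition~\ref{prop:degtwo} and $M_6(\Gamma_2)=\CC E_6$, the six odd theta series all equal $\Delta_2(L)/3$, and this is a multiple of $E_6\chi_{10}$.

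In an irreducible root system with Coxeter number $h$, each root has inner product $1$ with exactly $2h-4$ roots.
The coefficient of $\Delta_2(L)$ at the Gram matrix of $A_2$ is therefore
\[
(240\cdot56+144\cdot8)-(264\cdot40+120\cdot8)=3\cdot2^{10}.\qedhere
\]
\end{proof}

\section{Lattices of rank 24}

We now turn to Theorem~\ref{thm:rank24}, and deduce from it that (B) holds up to rank $24$.

\subsection{A theta function of order 8}

In this subsection we assume that $m=24$ and $\Delta_1(L)=0$.
The second condition means that $L_1$ and $L_2$ have the same number of roots.
Let $R_i$ be the set of roots in $S_i$.

\begin{lemma}\label{lem:moments}
For every polynomial $P$ of degree at most $3$ on $L\otimes\RR$ we have
\[
\sum_{x\in R_1}P(x)=\sum_{x\in R_2}P(x).
\]
\end{lemma}

\begin{proof}
By a result of Venkov~\cite[Chapter~18]{CS99}, the set $R$ of roots of an even unimodular lattice of rank $24$ satisfies $\sum_{x\in R}(x,y)^2=\frac{|R|}{12}(y,y)$ for all $y$.
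Since $R=-R$, the sum of $P$ over $R$ depends only on $|R|$.
It is thus the same for $L_1$ and $L_2$.
Subtracting the contribution of the roots of $L_0$ gives the claim.
\end{proof}

\begin{prop}\label{prop:ordertwo}
If $\kappa$ is an odd characteristic of degree $3$ with $\varepsilon_1=1$, then $\ord\theta_L[\kappa]\geq2$.
\end{prop}

\begin{proof}
Such a $\kappa$ is determined by $\kappa'=(a,b)\in\FF_2^2\times\FF_2^2$, since $\delta_1=1+a^tb$.
The exponents of $q$ in~\eqref{eq:FJ} are positive integers, and the coefficient of $q$ is
\[
\phi_{a,b}(z)=\sum_{x\in R_1}\vartheta_x[a,b](\tau',z)-(-1)^{a^tb}\sum_{x\in R_2}\vartheta_x[a,b](\tau',z).
\]
We must show that these sixteen functions vanish.
By continuity we may fix $\tau'\in\mathcal J_2$.

We first bound their multiplicities at $z=0$.
Each $\phi_{a,b}$ is even, because $R_i=-R_i$.
If $(a,b)$ is odd, then $\phi_{a,b}(0)$ is a multiple of $\theta_L[a,b](\tau')$, which vanishes by Theorem~\ref{thm:degtwo}.
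The multiplicity is then at least $2$.
If $(a,b)$ is even, we use that the Taylor coefficients of order $j$ of $\vartheta_x[a,b]$ in $z$ are polynomials of degree $j$ in $x$.
By Lemma~\ref{lem:moments}, the multiplicity is then at least $4$.

Next we relate the sixteen functions to each other.
Let $a,b\in\ZZ^2$ and $x\in R_i$.
In the series defining $\vartheta_x[0,0]$ we replace $y_j$ by $y_j-a_jx$.
Using $(x,x)=2$ and~\eqref{eq:pairing}, we find
\[
\vartheta_x[0,0](\tau',z+\tau'a+b)=(-1)^{(i-1)a^tb}\,e(-a^t\tau'a-2a^tz)\,\vartheta_x[a,b](\tau',z),
\]
where the characteristic is read modulo $2$.
Summing over $x$ gives
\begin{equation}\label{eq:translate}
\phi_{0,0}(z+\tau'a+b)=e(-a^t\tau'a-2a^tz)\,\phi_{a,b}(z).
\end{equation}

Let $A=\CC^2/(\tau'\ZZ^2+\ZZ^2)$, and let $\Theta\subset A$ be the divisor of the Riemann theta function.
By~\eqref{eq:translate}, the function $\psi(u)=\phi_{0,0}(2u)$ is a section of $\mathcal O_A(8\Theta)$.
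Its multiplicity at the $2$-torsion point $(\tau'a+b)/2$ is that of $\phi_{a,b}$ at $0$.
So $\psi$ has multiplicity at least $2$ at the six odd $2$-torsion points, and at least $4$ at the ten even ones.

Suppose that $\psi\neq0$, and let $Z$ be its divisor.
The curve $\Theta$ is smooth and irreducible, with $\Theta^2=2$, and the $2$-torsion points on it are the six odd ones.
For each of the fifteen non-zero $\eta\in A[2]$, the translate $\Theta+\eta$ contains two odd and four even $2$-torsion points; see~\cite[Section~10.2]{BL04}.
Since
\[
Z\cdot(\Theta+\eta)=16<2\cdot2+4\cdot4,
\]
each of these fifteen distinct curves is a component of $Z$.
As $\Theta$ is ample, this gives $16=Z\cdot\Theta\geq30$, which is absurd.
Hence $\psi=0$, and all $\phi_{a,b}$ vanish by~\eqref{eq:translate}.
\end{proof}

\subsection{Vanishing of the odd theta series}

\begin{proof}[Proof of Theorem~\ref{thm:rank24}]
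By~\eqref{eq:stab} we may assume that $m=24$, and by Lemma~\ref{lem:swap} that $L$ has no vectors of norm $1$.
The hypothesis gives $\Delta_1(L)=0$.
Hence $d_1(L)=0$, and $d_2(L)=0$ by Theorem~\ref{thm:degtwo}.

Among the $28$ odd characteristics of degree $3$, there are $16$ with $\varepsilon_1=1$ and $12$ with $\varepsilon_1=0$.
Proposition~\ref{prop:ordertwo} and Lemma~\ref{lem:orderone} give
\[
\sum_{\kappa\text{ odd}}\ord\theta_L[\kappa]\geq16\cdot2+12=44>\frac{28\cdot12}{9}.
\]
Thus $d_3(L)=0$ by Proposition~\ref{prop:norm}.
\end{proof}

In higher degree we use the following consequence of the classification of odd unimodular lattices of rank $24$; see~\cite{Bor99} and~\cite[Section~8.5]{SM26}.

\begin{thm}[Borcherds]\label{thm:borcherds}
If $m=24$ and $L_1\cong L_2$, then some automorphism of $L$ exchanges $L_1$ and $L_2$.
\end{thm}

\begin{prop}\label{prop:B}
If $m\leq24$ and $\Delta_g(L)=0$, then $d_g(L)=0$.
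\end{prop}

\begin{proof}
By~\eqref{eq:stab} we may assume that $m=24$.
Applying the Siegel $\Phi$ operator, we get $\Delta_j(L)=0$ for all $j\leq g$.
For $g\leq3$ the claim then follows from Theorem~\ref{thm:rank24}.

Let $g\geq4$.
Then $L_1$ and $L_2$ have the same number of roots and the same number of root subsystems of type $D_4$.
There are five pairs of distinct Niemeier lattices with the same number of roots~\cite[Chapter~16]{CS99}.
The numbers of subsystems $D_4$ in $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ are $0$, $\binom n4$, $45$, $315$, $3150$, and they separate each pair:
\[
\begin{array}{lr|lr}
6D_4&6&4A_5+D_4&1\\
4D_6&60&2A_9+D_6&15\\
4E_6&180&A_{11}+D_7+E_6&80\\
D_{10}+2E_7&840&A_{17}+E_7&315\\
3E_8&9450&D_{16}+E_8&4970
\end{array}
\]
Hence $L_1\cong L_2$, and we conclude by Theorem~\ref{thm:borcherds} and Lemma~\ref{lem:swap}.
\end{proof}

\section{Isometric neighbors in rank 32}

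In this last section we show that Theorem~\ref{thm:borcherds} has no analogue in rank $32$, and complete the proof of Theorem~\ref{thm:main}.

\subsection{A lattice of rank 21}

Let now $N$ be the Niemeier lattice with root system $4A_6$.
The permutations of the four components induced by $\OO(N)$ form the alternating group $\mathfrak A_4$; see~\cite[Chapters~16 and~18]{CS99}.
We choose roots $r_1,r_2,r_3$ in the first three components, and denote by $K$ their orthogonal complement in $N$.
The root system of $K$ is $3A_4+A_6$.

The component of $r_i$ contains a root having inner product $1$ with $r_i$.
Hence $\ZZ r_1\oplus\ZZ r_2\oplus\ZZ r_3$ is primitive in $N$.
It follows that $K'/K\cong(\ZZ/2\ZZ)^3$ has an orthogonal basis $b_1,b_2,b_3$ of classes of norm $-\frac12\bmod2$, such that $N$ is generated by $K$ and the cosets $r_i/2+b_i$.
The $b_i$ are the only classes of that norm, so they are permuted by $\OO(K)$.

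\begin{lemma}\label{lem:K}
The image of $\OO(K)\to\mathfrak S_3$ is the alternating group $\mathfrak A_3$.
\end{lemma}

\begin{proof}
An automorphism of $K$ inducing the permutation $\alpha$ extends to $N$ by $r_i\mapsto r_{\alpha(i)}$.
The extension permutes the first three components by $\alpha$ and preserves the fourth.
Hence $\alpha$ is even.

Conversely, some automorphism of $N$ permutes the first three components cyclically.
The Weyl group of $A_6$ is transitive on roots, so we may assume that this automorphism permutes $r_1,r_2,r_3$.
Its restriction to $K$ induces a $3$-cycle.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:chiral}]
Let $M=D_{10}\oplus A_1\oplus K$, an even lattice of rank $32$.
Let $a_1,a_2$ be the two spinor classes in $D_{10}'/D_{10}$, and let $a_3$ be the non-zero class in $A_1'/A_1$.
These three classes are pairwise orthogonal and have norm $\frac12\bmod2$.
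For $\pi\in\mathfrak S_3$, the classes $a_i+b_{\pi(i)}$ with $i=1,2,3$ therefore define an even unimodular overlattice $M_\pi$ of $M$.

Changing the sign of one coordinate of $D_{10}$ exchanges $a_1$ and $a_2$, and thus maps $M_\pi$ to $M_{\pi\circ(12)}$.
By Lemma~\ref{lem:K} we also have $M_\pi\cong M_{\alpha\circ\pi}$ for every $\alpha\in\mathfrak A_3$.
So the six lattices $M_\pi$ are isometric.

Put $L_1=M_{\mathrm{id}}$ and $L_2=M_{(23)}$.
Their intersection $L_0$ has index $2$ in both, and the non-zero elements of $L_0/M$ are
\begin{equation}\label{eq:glue}
a_1+b_1,\qquad a_2+a_3+b_2+b_3,\qquad a_1+a_2+a_3+b_1+b_2+b_3.
\end{equation}
Let $L$ be the odd unimodular lattice with even neighbors $L_1$ and $L_2$.
Since $L_1\cong L_2$, we have $\Delta_g(L)=0$ for all $g$.

We claim that the classes~\eqref{eq:glue} contain no roots.
For the first two, this holds because the spinor classes of $D_{10}$ have minimal norm $5/2$.
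The classes $a_1+a_2$ and $a_3$ have minimal norms $1$ and $1/2$.
A root in the third class would thus have a component $y\in b_1+b_2+b_3$ of norm $1/2$.
Then $y+(r_1+r_2+r_3)/2$ would be a root of $N$ that is not orthogonal to three different components, which is impossible.

The root system of $L_0$ is therefore $D_{10}+A_1+3A_4+A_6$.
Let $\sigma\in\OO(L)$.
It preserves $L_0$, hence the components $D_{10}$ and $A_1$, and hence their orthogonal complement $K$ in $L_0$.
So $\sigma$ fixes $a_3$ and permutes $a_1,a_2$.
By Lemma~\ref{lem:K}, it permutes $b_1,b_2,b_3$ by an even permutation.

Moreover $\sigma$ fixes $a_1+b_1$, since this is the only class of the form $a_i+b_j$ in~\eqref{eq:glue}.
Thus it fixes $a_1$ and $b_1$.
An even permutation of three letters with a fixed point is trivial.
Hence $\sigma$ acts trivially on $M'/M$, and in particular it preserves $L_1$ and $L_2$.

By Lemma~\ref{lem:swap}, the odd theta series of $L$ are non-zero for $g\geq32$.
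Since $\Delta_g(L)=0$, they span a space of dimension $N_g-1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The only odd unimodular lattice of rank $8$ is $\ZZ^8$.
Its odd theta series vanish by Lemma~\ref{lem:swap}, so (A) holds trivially.
The lattice of Theorem~\ref{thm:schottky} has $\Delta_4(L)=J\neq0$ and $d_4(L)=1$.
By~\eqref{eq:stab}, adding copies of $E_8$ gives a counterexample to (A) in every rank $m\geq16$.

Statement (B) holds for $m\leq24$ by Proposition~\ref{prop:B}.
By Theorem~\ref{thm:chiral} and~\eqref{eq:stab}, it fails in every rank $m\geq32$.
\end{proof}

\end{document}
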